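# The strong additivity of PG_d(n,q), without counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buratti and Nakić proved that the points of PG(n,q) can be placed in an abelian group so that, among point sets of the right size, the d-subspaces are exactly the zero-sum ones. We give a short, self-contained proof that uses no hyperplanes, incidence counts or inequalities between dimensions. The key observation is that monic linearized polynomials of degree $N$, written backwards, form a multiplicative group modulo $T^N$. For fixed $q$ and $d$, the proof gives a group whose order is polynomial, rather than exponential, in the number of points. It also yields the additivity of all subspace designs.

## 1. The theorem and previous work

Consider a design with point set $V$ and blocks of size $k$. An *embedding* of the design in an abelian group $G$ is an injective map $f:V\to G$ under which every block has sum zero. The embedding is *strong* if the blocks are the only $k$-subsets of $V$ with sum zero. The design is called *additive*, or *strongly additive*, under $G$ if such a map exists. This is the notion used in [4, 10] and in the proofs of [3].

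Fix a prime power $q$ and integers $1\le d\le n$, and put
$$v=\frac{q^{n+1}-1}{q-1},\qquad k=\frac{q^{d+1}-1}{q-1}.$$
The design $\mathrm{PG}_d(n,q)$ has the $v$ points of $\mathrm{PG}(n,q)$ as points. Its blocks are the subspaces of projective dimension $d$, each of which has $k$ points.

**Theorem** (Buratti and Nakić [3, Theorem 4.1]). *$\mathrm{PG}_d(n,q)$ is strongly additive under $\mathbb Z_{q^d}^{\,v}$.*

### Known proofs

Caggegi, Falcone and Pavone [4] proved strong additivity for symmetric designs, which covers $d=n-1$, and for $\mathrm{PG}_1(n,2)$.

The only proof of the general theorem that I have found in the literature is that of [3]. It sends each point to its row in the complement of the point–hyperplane incidence matrix and checks that blocks have sum zero. For the converse, it divides the hyperplanes into two classes and double counts flags to bound the size of one class from below. It then intersects the hyperplanes of that class and determines the dimension of the intersection by duality. The count is one of the standard equations for divisible point sets [7].

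The theorem can also be deduced from the classification of the minimum-weight words of the $p$-ary code spanned by the blocks, where $p$ is the characteristic of $\mathbb F_q$ (see [5] and [1, Chapter 5]). One takes the quotient of $\mathbb F_p^{\,v}$ by that code. This route moves the whole difficulty into the classification.

### What is new

Section 2 gives a different embedding, for which "zero-sum" and "subspace" are the same condition on one polynomial. Both implications follow at once. Beyond elementary facts about finite fields and linear equations, the proof uses only the decomposition of a finite abelian group into cyclic factors.

The same construction gives two more results in a few lines (Section 3):

- There is a strong embedding in a group of order $q^{(n+1)(k-d-1)}$. The group in [3] has order $q^{dv}$.
- Every subspace design in $\mathrm{PG}(n,q)$ is additive under $(\mathbb F_{q^{n+1}},+)$. This is [3, Theorem 5.1], which has a separate proof there.

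The ingredients are classical. The lemma below goes back to Ore [9] (see also [8, Section 3.4]), and we prove it in full. Encoding a set as a product of linear factors in a quotient ring is an idea of Bose and Chowla [2]. Groups of polynomials classified by their leading coefficients appear in Hayes [6]. The map $b\mapsto b^{q-1}$ is used in [3, Section 5]. The new step is to take the quotient by the subgroup $H$ defined below.

## 2. The proof

Let $F=\mathbb F_{q^{n+1}}$ and $N=q^{d+1}$. The points of $\mathrm{PG}(n,q)$ are the one-dimensional $\mathbb F_q$-subspaces $x=\mathbb F_q b$ of $F$.

**Lemma.** *An $N$-element set $W\subseteq F$ is an $\mathbb F_q$-subspace if and only if $P_W(X)=\prod_{a\in W}(X-a)$ has the form*
$$X^N+\sum_{i=0}^{d}c_iX^{q^i}\qquad(c_i\in F).\tag{1}$$

*Proof.* If $P_W$ has this form, it is an $\mathbb F_q$-linear map on $F$ with kernel $W$.

Conversely, let $W$ be a subspace. Some nonzero polynomial $L=\sum_{i=0}^{d+1}c_iX^{q^i}\in F[X]$ vanishes on a basis of $W$, because this imposes $d+1$ homogeneous linear conditions on $d+2$ coefficients. By linearity, $L$ vanishes on all $N$ elements of $W$. Since $\deg L\le N$, it is a scalar multiple of $P_W$. ∎

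**Proof of the Theorem.** In the ring $R=F[T]/(T^N)$, consider the polynomials (1) written backwards:
$$H=\Big\{\,1+\sum_{i=0}^{d}c_iT^{N-q^i}\ :\ c_i\in F\Big\}.$$
Every exponent $N-q^i$ is at least $N/2$, so multiplying two elements of $H$ simply adds their coefficients $c_i$. Hence $H$ is a subgroup of the unit group $R^\times$. For a point $x=\mathbb F_qb$, define
$$f(x)=\prod_{a\in x}(1-aT)\cdot H=\big(1-b^{q-1}T^{q-1}\big)H\ \in\ R^\times/H .$$
This group is written multiplicatively, so "sum zero" means "product 1".

*The blocks are exactly the $k$-sets with product 1.* Let $S$ be a set of $k$ points and let $W\subseteq F$ be their union. Then $|W|=1+k(q-1)=N$, and $\prod_{x\in S}f(x)$ is the coset of
$$\prod_{a\in W}(1-aT)=T^NP_W(1/T).$$
Since $0\in W$, this polynomial has degree less than $N$, so nothing is lost modulo $T^N$. It therefore lies in $H$ if and only if $P_W$ has the form (1). By the Lemma, this holds if and only if $W$ is a subspace, that is, if and only if $S$ is a block.

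*The map $f$ is injective.* Every element of $H$ is congruent to $1$ modulo $T^q$, because $N-q^d\ge q$. So the coset $f(x)$ determines $b^{q-1}$, which determines $x=\mathbb F_qb$.

*The group can be taken to be $\mathbb Z_{q^d}^{\,v}$.* Let $G$ be the subgroup generated by the $v$ elements $f(x)$. Each of them has order dividing $q^d$, since
$$\big(1-uT^{q-1}\big)^{q^d}=1-u^{q^d}T^{N-q^d}\in H\qquad(u\in F).$$
So $G$ is a product of at most $v$ cyclic groups of orders dividing $q^d$, and is therefore isomorphic to a subgroup of $\mathbb Z_{q^d}^{\,v}$. Composing $f$ with this isomorphism gives the required strong embedding. ∎

## 3. Two consequences

Let $U\le R^\times$ consist of the elements
$$1+u_1T^{q-1}+u_2T^{2(q-1)}+\dots+u_kT^{k(q-1)}\qquad(u_j\in F).$$
Here $k(q-1)=N-1$. Since $q-1$ divides each $N-q^i$, we have $H\le U$. The map $f$ takes its values in $U/H$.

**Corollary 1.** *$\mathrm{PG}_d(n,q)$ is strongly additive under a group of order $q^{(n+1)(k-d-1)}$.*

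*Proof.* Take $U/H$, and note that $|U|=|F|^k$ and $|H|=|F|^{d+1}$. ∎

This order is less than $(qv)^{k-d-1}$, so it is polynomial in $v$ for fixed $q$ and $d$. For $\mathrm{PG}_1(3,3)$ it is $3^8$, compared with $3^{40}$ for the group in the Theorem. For $\mathrm{PG}_1(n,2)$ we have $U/H\cong(F,+)$, and we recover the familiar description of the lines as the triples with $a+b+c=0$.

**Corollary 2** ([3, Theorem 5.1]). *Every design on the points of $\mathrm{PG}(n,q)$ whose blocks are $d$-subspaces is additive under $(\mathbb F_{q^{n+1}},+)$.*

*Proof.* The map sending an element of $U$ to $-u_1$ is a homomorphism to $(F,+)$ that vanishes on $H$. Its composite with $f$ is the injective map $\mathbb F_qb\mapsto b^{q-1}$. Every $d$-subspace has product $1$ under $f$, so it has sum $0$ under the composite. ∎

## Appendix. The remaining material of [3]

Nothing here is used above.

**A. The original embedding.** The proof in [3] shows that one particular map is a strong embedding. That fact also has a shorter proof, obtained by applying Plotkin's averaging argument [11] inside the span of the set. This removes the two classes of hyperplanes and the analysis of their intersection, though it remains a double count.

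Let $g(x)\in\mathbb Z_{q^d}^{\,v}$ have one coordinate for each hyperplane $\pi$, equal to $0$ if $x\in\pi$ and to $1$ otherwise. Hyperplanes separate points, so $g$ is injective. A set $S$ has sum zero exactly when $q^d$ divides every $|S\setminus\pi|$. For a block, these numbers are $0$ or $q^d$.

Conversely, let $S$ be a zero-sum $k$-set whose span $E$ has vector dimension $r$. Each hyperplane of $E$ has the form $E\cap\pi$. It misses some point of $S$, and hence misses at least $q^d$ of them. Each point of $S$ is missed by $q^{r-1}$ hyperplanes of $E$. Thus
$$\frac{q^{d+1}-1}{q-1}\,q^{r-1}\ \ge\ \frac{q^r-1}{q-1}\,q^d,$$
which simplifies to $r\le d+1$. So $E$ has at most $k$ points. Therefore $S$ is the whole point set of $E$, and is a block.

**B. Symmetric designs.** The other two results of [3] are independent of the Theorem. For completeness we give their proofs, which are those of [3] in condensed form. In this part, $(v,k,\lambda)$ are the parameters of any symmetric design with $k-\lambda\ge2$.

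*The design is strongly additive under $\mathbb Z_{k-\lambda}^{\,v}$.* Define $g$ as in part A, with blocks in place of hyperplanes and with entries modulo $k-\lambda$. It is injective because $k>\lambda$. Blocks have sum zero because any two of them meet in $\lambda$ points. A zero-sum $k$-set $S$ that is not a block would satisfy $|S\setminus B|\ge k-\lambda$ for all $v$ blocks $B$. Summing gives $k(v-k)\ge v(k-\lambda)$, which contradicts $\lambda v=k^2-(k-\lambda)$.

*If the design is cyclic and a prime $p$ divides $k-\lambda$ but not $v$, then it is additive under $(\mathbb F_{p^t},+)$, where $t$ is the order of $p$ modulo $v$.* The blocks are the translates of a difference set $D\subset\mathbb Z_v$. Choose $\zeta\in\mathbb F_{p^t}$ of order $v$. Then
$$\Big(\sum_{i\in D}\zeta^i\Big)\Big(\sum_{i\in D}\zeta^{-i}\Big)=k-\lambda+\lambda\sum_{i\in\mathbb Z_v}\zeta^i=0.$$
One of the two factors vanishes, so one of the maps $i\mapsto\zeta^{\pm i}$ is an embedding.
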